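# Computational Complexity of Fair Statistical Decision Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fair statistical decision problem asks for a rule of least risk among those whose real-valued output is independent of a protected attribute. Known guarantees for this problem require solving a non-convex program, calling a classification oracle, or estimating conditional distributions. This paper determines when the problem can be solved efficiently. For the squared loss and an arbitrary class of rules, enlarged by a few monotone functions of one variable, we prove that demographic parity is polynomial-time equivalent to ordinary regression if the rule may use the protected attribute. Parity without the attribute, and equalized odds with or without it, are each equivalent to agnostic classification with a margin. For linear rules we construct an approximation hierarchy for every Lipschitz loss. For the squared and logistic losses, the three hard problems have complexity $\lambda^{\Theta(\epsilon^{-1/2})}$, where $\lambda$ bounds the squared norm of the coefficients and $\epsilon$ is the accuracy. We also characterize, under a curvature condition, the losses for which the remaining problem is solvable in polynomial time. The lower bounds for linear rules are unconditional for statistical query algorithms, and they hold for all algorithms if sparse noisy parities are hard to detect.

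## 1. Introduction

Scores that guide lending, sentencing or dosing are often required to be statistically independent of a protected attribute. Aswani and Olfat [2] wrote this requirement as a constraint in a statistical decision problem, replaced it by a growing list of moment constraints, and proved that the resulting hierarchy is consistent. Their programs are non-convex once second moments of the decision are constrained. This leaves a basic question open: when the unconstrained problem is easy, as least squares is, is the fair problem easy as well?

The answer depends on two modeling choices. The criterion may be *demographic parity*, which is independence of decision and attribute, or *equalized odds* [12], which is their independence given the response. The rule may be *aware*, meaning that it sees the attribute when it decides, or *blind*. The attribute is always available during training.

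### 1.1. Existing Approaches to Fair Regression

One line of work keeps the problem convex by asking only for vanishing correlations [24, 25]. This does not give independence.

A second line describes the best fair rule among all measurable functions, both for aware rules [5, 19] and for blind rules [6, 7, 9]. Its risk guarantees require good estimates of conditional distributions, which are not available without assumptions on the data.

A third line, to which this paper belongs, competes with the best fair rule in a given class. Agarwal, Dudík and Wu [1] do so for parity, given an oracle for cost-sensitive classification with thresholds of the class. Hu, Livni-Navon, Reingold and Yang [14] post-process a suitably calibrated predictor (see also [10]). For non-convex constraints such as independence, their predictor must be accurate on every level set of every rule in the class. Neither requirement is known to be achievable in polynomial time for linear rules.

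The closest lower bound is by Woodworth, Gunasekar, Ohannessian and Srebro [24]. Assuming that random XOR formulas are hard to refute, they show hardness of hinge loss minimization when the *sign* of a linear score must satisfy equalized odds. There a classification problem is built into the constraint. Their result does not cover independence of the score itself, and it comes with no matching algorithm.

### 1.2. Technical Challenges with Independence

The Lagrange multiplier of an independence constraint is an arbitrary function of the decision, so the Lagrangian is non-convex even for the squared loss. This does not by itself imply hardness. A learner may return a randomized rule from outside the class, and it only has to compete with rules that are *exactly* fair. A lower bound must hide an exactly fair rule while excluding every nonlinear and randomized substitute.

What matters is whether the rule knows the non-convex part of the Lagrangian when it decides. For aware parity it does, and then only the loss has to be learned. In the other three problems this part depends on a variable that the rule cannot see.

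### 1.3. Contributions and Outline

Our main conclusions are as follows. The last column shows the dependence on $\lambda$.

| Problem | General class, squared loss | Linear rules, squared or logistic loss |
|---|---|---|
| Aware parity | equivalent to regression | polynomial |
| Blind parity | equivalent to margin classification | $\lambda^{\Theta(\epsilon^{-1/2})}$ |
| Equalized odds, aware or blind | equivalent to margin classification | $\lambda^{\Theta(\epsilon^{-1/2})}$ |

Sections 2 and 3 set up the problem. Section 4 shows that for aware parity and generalized linear losses, one convex program can replace the whole hierarchy of [2]. It also gives the algorithm behind our upper bounds. Section 5 proves the middle column (Theorem 3). Thus the classification oracle of [1] is unnecessary for aware parity, while a margin version of it is unavoidable otherwise.

Section 6 constructs a hierarchy for linear rules, and Section 7 proves matching lower bounds (Theorem 5). These sections treat general losses. For instance, blind quantile regression, the dosing problem of [2], has complexity $\lambda^{\Theta(1/\epsilon)}$. The algorithms allow continuous and multivariate attributes, and the lower bounds need only a binary one.

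Several tools are borrowed. Correcting a forecast until certain tests cannot tell it from the truth, and then optimizing against the forecast, is the method of [11, 13, 14]. Learning through polynomial features follows [15, 21], and our polynomials come from the Fejér–Korovkin kernel [18]. Auxiliary populations appear in the reduction of [24], and the correlation between a parity and a function of a sum is used in [15].

## 2. Preliminaries

### 2.1. Notation

We write $[N]=\{1,\dots,N\}$ and $x_+=\max\{x,0\}$, and we set $\operatorname{sign}(0)=-1$. A *random sign* is uniform on $\{\pm1\}$.

Learners draw i.i.d. samples and return programs, which may be randomized. The running time of a learner includes the time for one evaluation of its output. Losses and other explicitly given functions are assumed to be efficiently computable, and we do not track rounding errors.

### 2.2. Loss Functions

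Decisions lie in $[-1,1]$. For a distribution $Q$ of responses, let $\ell(a,Q)=\int\ell(a,y)\,Q(dy)$. The following holds throughout.

**Assumption 1.** The loss satisfies $0\le\ell(a,y)\le L$ and is $L$-Lipschitz in $a$, where $L\ge1$.

Let $s\in[1,2]$. The loss is *$s$-smooth* if for all $t,y$ there is $v\in[-L,L]$ such that
$$\ell(a,y)\le\ell(t,y)+v(a-t)+L|a-t|^s\quad\text{for all }a.$$
Every loss satisfying Assumption 1 is 1-smooth.

The loss is *$s$-curved* if there is $c\in(0,1]$ such that each $t\in[-1,1]$ has an efficiently computable distribution $Q_t$, on a bounded number of responses, with
$$\ell(a,Q_t)\ge\ell(t,Q_t)+c|a-t|^s\quad\text{for all }a.$$

The *interaction degree* $\mathfrak h$ is the least integer such that $\ell(\cdot,y)-\ell(\cdot,y')$ is a polynomial of degree at most $\mathfrak h$ for all $y,y'$. It is infinite if no such integer exists.

**Example 1.** The squared loss $(a-y)^2$, with $|y|\le1$, and the logistic loss $\log(1+e^{-2ay})$, with $y=\pm1$, have $\mathfrak h=1$. Both are 2-smooth and 2-curved, with $Q_t$ supported on $\{\pm1\}$. The quantile loss $(a-y)_++\varrho(y-a)$, with $0<\varrho<1$ and $|y|\le1$, has $\mathfrak h=\infty$. It is 1-smooth and 1-curved, with $Q_t$ the point mass at $t$.

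### 2.3. Unconstrained Learning Problems

Let $\mathcal F$ be a class of functions $\mathcal X\to[-1,1]$ that contains zero. It may depend on a size parameter such as the dimension, and "polynomial" always includes that parameter. Each of the next two problems must be solved for every distribution, with probability at least $9/10$.

*Regression* asks, from samples of $(X,Y)$ with $|Y|\le1$, for a predictor with mean squared error at most $\inf_{f\in\mathcal F}\mathbb E(f(X)-Y)^2+\alpha$.

*Margin classification* is given $\gamma\in(0,1]$, a threshold $|\theta|\le1-\gamma$, and samples of $(X,\xi)$ with $\xi=\pm1$. It asks for a classifier with error at most
$$\inf_{f\in\mathcal F}\mathbb P\big(\xi(f(X)-\theta)\le\gamma\big)+\alpha.$$
A learner for these problems is polynomial if its time is polynomial in $1/\alpha$ and $1/\gamma$.

In the *noisy parity* problem we observe samples of $(V,\xi)$, with $V$ uniform on $\{\pm1\}^q$ and $\xi=\pm1$. Under the *null* hypothesis $\mathbb E(\xi\mid V)=0$. Under the *planted* hypothesis
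$$\mathbb E(\xi\mid V)=\tfrac12\chi_S(V),\qquad\chi_S(V)=\prod_{i\in S}V_i,$$
for an unknown set $S$ of size $k$. The task is to decide between them with probability at least $2/3$. The LPN assumption (see [4]) says that this takes superpolynomial time when $S$ is a uniformly random subset of $[q]$. For fixed $k$, the known algorithms take time $q^{\Theta(k)}$ (see [23]). We use the following standard conjecture only where indicated.

**Assumption 2.** There is $c_0>0$ such that, for every large $k$, noisy parity cannot be solved in time $O(q^{c_0k})$.

A *statistical query* learner [16] receives no samples. It obtains expectations of functions with values in $[-1,1]$, each up to an adversarial error of at most $\vartheta$.

## 3. Fair Statistical Decision Problems

Let $X$ be the features, $Y$ the response and $Z$ the protected attribute. A rule $\delta$ produces a possibly random decision $A\in[-1,1]$ from an input $\Xi$. Here $\Xi=(X,Z)$ for aware rules and $\Xi=X$ for blind rules. The risk is $R(\delta)=\mathbb E\,\ell(A,Y)$.

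The rule is *fair* if $A$ and $Z$ are independent given $W$. For parity, $W$ is constant. For equalized odds, $W=Y$ and takes values in a known finite set. The benchmark is
$$R^*=\inf\{R(f): f\in\mathcal F\text{ is fair}\}.$$

To measure unfairness, fix test functions $g=(g_1,\dots,g_r)$ with values in $[-1,1]$, and let $r$ also bound the number of values of $W$. Define
$$D(\delta)=\mathbb E\,\big\|\mathbb E(g(Z)\mid A,W)-\mathbb E(g(Z)\mid W)\big\|_1 .$$
For categorical $Z$ we take the indicators of the groups. Under parity, $D$ is then twice the total variation distance between the joint and product distributions of $A$ and $Z$. For $Z$ in a cube of fixed dimension, the indicators of cells of side $\epsilon$ bound the corresponding Wasserstein distance by $O(D+\epsilon)$. Monomials in $Z$, as in [2], are also allowed.

By Jensen's inequality, post-processing $A$ with independent randomness cannot increase $D$. In all lower bounds $Z=\pm1$ and $g(z)=z$. If $\mathbb E(Z\mid W)$ equals a constant $\bar z$, then
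$$\big|\mathbb E\big[(Z-\bar z)\phi(A,W)\big]\big|\le\|\phi\|_\infty D(\delta).\tag{1}$$

An *$\epsilon$-learner* returns, for every distribution and with probability at least $9/10$, a rule with
$$R(\delta)\le R^*+\epsilon,\qquad D(\delta)\le\epsilon.$$
It is polynomial if its time is polynomial in $r$ and $1/\epsilon$. Our algorithms do more. Given $M\ge1$ and writing $R_M=R+MD$, they achieve
$$R_M(\delta)\le\inf_{f\in\mathcal F}R_M(f)+\epsilon.\tag{2}$$
So they also compete with approximately fair rules. Taking $M=(L+1)/\epsilon$ gives an $\epsilon$-learner.

By *linear rules* we mean that $X\in\mathbb R^p$, that $\|X\|_2\le1$, and that
$$\mathcal F=\{x\mapsto Bx:\ \|B\|_2^2\le\lambda,\ |BX|\le1\text{ almost surely}\},$$
where $\lambda\ge1$. The size parameters are $p$ and $\lambda$. After rescaling, this includes the bounded setting of [2] for scalar decisions.

The learner need not return a member of $\mathcal F$. The next example shows why this freedom is needed.

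**Example 2.** It is NP-complete to decide whether $[q]$ can be two-colored so that none of $n$ given triples is monochromatic [8]. Let $Z$ and $\sigma$ be independent random signs, and let $e_0,\dots,e_q$ be the standard basis. If $Z=-1$, put $X=\sigma e_0/2$ and $Y=\sigma$. If $Z=1$, put $X=\sigma v/2$ and $Y=0$, where $v$ is uniform among $e_1,\dots,e_q$ and the indicator vectors of the triples.

A valid coloring gives a fair $B\in\{\pm1\}^{q+1}$ with squared risk $1/4$. Conversely, risk below $1/2$ forces $B_0\ne0$, and $D<1/(2q+2n)$ forces $|Bv|=|B_0|$ for every $v$. The signs of $B$ are then a valid coloring. So no polynomial learner always returns a linear rule, unless $\mathrm{NP}=\mathrm{RP}$.

## 4. Fair Optimization with Randomized Rules

### 4.1. Convex Formulation

Our first result explains why aware parity is special. Suppose that $\ell(a,y)=\psi(a)-ay$ up to a function of $y$, where $\psi$ is convex and twice continuously differentiable. This includes the logistic loss and half the squared loss. Define
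$$C_f(t)=\operatorname*{ess\,sup}_z\mathbb E\big[(f(X)-t)_+\mid Z=z\big]$$
and
$$\overline R(f)=R(f)+\int_{-1}^1\psi''(t)\big[C_f(t)-\mathbb E(f(X)-t)_+\big]\,dt.$$

**Theorem 1.** *Let $\mathcal F$ be convex, and let $\mathcal F_0$ be the convex set of $f\in\mathcal F$ with $\mathbb E(f\mid Z)=\mathbb Ef$. Then $\overline R$ is convex on $\mathcal F_0$. For each $f\in\mathcal F_0$, there is an aware rule with risk $\overline R(f)$ whose decision is exactly independent of $Z$. Moreover, $\inf_{\mathcal F_0}\overline R\le R^*$ for parity.*

*Proof.* Taylor's formula gives
$$\psi(a)=\psi(-1)+\psi'(-1)(a+1)+\int_{-1}^1\psi''(t)(a-t)_+\,dt.\tag{3}$$
Hence $\overline R(f)$ is an affine function of $f$ plus $\int\psi''C_f$, which is convex in $f$. A fair $f$ lies in $\mathcal F_0$ and has $\overline R(f)=R(f)$. This proves the first and last claims.

Fix $f\in\mathcal F_0$. The function $C_f$ is convex in $t$, equals $\mathbb Ef-t$ for $t\le-1$, and vanishes for $t\ge1$. So its second derivative is a probability measure $\nu$ on $[-1,1]$ with mean $\mathbb Ef$, and $C_f(t)=\int(a-t)_+\,\nu(da)$. For almost every $z$, the law of $f$ given $Z=z$ is therefore below $\nu$ in convex order. (This is the usual supremum in that order [17].)

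Strassen's theorem [22] says that two laws in convex order have a martingale coupling, and by [20] the coupling can be chosen measurably in $z$. We can thus draw $A$ from $(f(X),Z)$ and independent randomness so that $A$ has law $\nu$ given $Z$, and $\mathbb E(A\mid X,Y,Z)=f(X)$. Then $\mathbb E(AY)=\mathbb E(fY)$, and (3) shows that the risk is $\overline R(f)$. ∎

**Remark 1.** The program $\min_{\mathcal F_0}\overline R$ has no level and no tolerances to tune. Only the conditional mean is constrained, and every other discrepancy between groups is charged at the cost of the mean-zero noise that removes it.

### 4.2. Forecasting Algorithm

We now turn to samples. Fix distinct points $a_1,\dots,a_N$, and consider rules that output $a_j$ with probability $\delta_j(\Xi)$. Let $\zeta\in[-1,1]^H$ be a vector computed from $(X,Y,Z)$, let $I\subseteq[H]$, and define
$$J(\delta,\zeta)=\sum_{j\in[N]}\sum_{i\in[H]}u_{ji}\,\mathbb E(\delta_j\zeta_i)+2M\sum_{j\in[N]}\sum_{i\in I}|\mathbb E(\delta_j\zeta_i)|,$$
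where $|u_{ji}|\le K$ and $2M\le K$. A coordinate of $\zeta$ is *known* if it is given as a function of $\Xi$.

Let $\mathcal T$ be a family of functions of $\Xi$, and let $0<\beta\le\alpha\le1$. An *$(\alpha,\beta)$-detector* for $\mathcal T$ receives samples of $(\Xi,e)$ with $|e|\le1$, and returns a list of functions $h(\Xi)\in[-1,1]$. If $|\mathbb E(et)|>\alpha$ for some $t\in\mathcal T$, then with probability at least $2/3$ the list must contain an $h$ with $\mathbb E(eh)\ge\beta$. By adding $\pm1$ to the list we may assume $1\in\mathcal T$. If $h$ is randomized, we append its random bits to $\Xi$.

**Proposition 1.** *With a number of detector calls and other operations polynomial in $N$, $H$ and $1/\beta$, one can compute a rule $\delta$ and a forecast $m(\Xi)\in[-1,1]^H$ such that, with probability at least $0.95$:*

(a) *$J(\delta,\zeta)\le J(\delta^\circ,m)+5NHK\alpha$ for every rule $\delta^\circ$;*

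(b) *$|\mathbb E[(\zeta_i-m_i)t]|\le2\alpha$ for all $i$ and all $t\in\mathcal T$;*

(c) *$m_i=\zeta_i$ for every known coordinate.*

*Proof.* Start with $m_i=\zeta_i$ on the known coordinates and $m_i=0$ on the others, and repeat the two steps below. We use fresh samples for each estimate and repeat each detector call logarithmically many times. By Hoeffding's inequality and the union bound, we may assume that all estimates and calls succeed.

The first step minimizes $J(\cdot,m)$. For $\mu\in[-2M,2M]^{[N]\times I}$, extended by zero, let
$$\mathcal L(\delta,\mu)=\sum_{j,i}(u_{ji}+\mu_{ji})\,\mathbb E(\delta_jm_i).$$
Then $J(\delta,m)=\max_\mu\mathcal L(\delta,\mu)$. For fixed $\mu$, the rule that picks the $j$ minimizing $\sum_i(u_{ji}+\mu_{ji})m_i(\Xi)$ minimizes $\mathcal L(\cdot,\mu)$ over all rules.

Run $n=\lceil4/\alpha^2\rceil$ iterations of projected gradient ascent in $\mu$, starting at zero with step size $2M/\sqrt n$. In iteration $l$, let $\delta^l$ be the minimizer for $\mu^l$, and estimate the gradient entries $\mathbb E(\delta^l_jm_i)$ to within $\alpha/4$. The regret in each coordinate is at most $2M\sqrt n$ [26]. So the average $\delta$ of the $\delta^l$ satisfies, for every $\delta^\circ$,
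$$J(\delta,m)\le\frac1n\sum_l\mathcal L(\delta^l,\mu^l)+NH\Big(\frac K{\sqrt n}+\frac{K\alpha}2\Big)\le J(\delta^\circ,m)+NHK\alpha.\tag{4}$$

The second step tests the forecast. For each $i$, let $e_i=(\zeta_i-m_i)/2$. Estimate $\mathbb E(e_ih)$ to within $\beta/4$, for each $h$ returned by the detector on $e_i$ and for each $h=\pm\delta_j$. If no estimate reaches $3\beta/4$, stop. Otherwise we have found $i$ and $h$ with $\mathbb E[(\zeta_i-m_i)h]\ge\beta$. Replace $m_i$ by $m_i+\beta h$, clipped to $[-1,1]$.

Each update lowers $\mathbb E(\zeta_i-m_i)^2$ by at least $2\beta^2-\beta^2=\beta^2$. So there are at most $H/\beta^2$ updates, and known coordinates are never changed. The forecast is evaluated by replaying the updates in order.

When the algorithm stops, every tested correlation is below $\beta$. The detector's guarantee gives (b). Also $|\mathbb E[\delta_j(\zeta_i-m_i)]|\le2\beta$, so $J(\delta,\zeta)\le J(\delta,m)+4NHK\beta$. Together with (4), this gives (a). ∎

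To apply the proposition, write $\bar g_w=\mathbb E(g(Z)\mid W=w)$. Polynomially many samples give, with probability at least $0.95$, empirical means $\hat g_w$ with $\sum_w\mathbb P(W=w)\|\hat g_w-\bar g_w\|_1\le\alpha$. Indeed, the values of $W$ with probability below $\alpha/(4r^2)$ contribute at most $\alpha/2$. Let the coordinates in $I$ be
$$\tfrac12\mathbf 1\{W=w\}\big(g_i(Z)-\hat g_{wi}\big).$$
Since $D(\delta)=\sum_{j,w,i}|\mathbb E[\delta_j\mathbf 1\{W=w\}(g_i(Z)-\bar g_{wi})]|$, the second term of $J(\delta,\zeta)$ is within $M\alpha$ of $MD(\delta)$.

Choose the other coordinates and $u$ so that $\sum_iu_{ji}\zeta_i=\ell(a_j,Y)$. Then (a) gives
$$R_M(\delta)\le R_M(\delta^\circ)+\big[J(\delta^\circ,m)-J(\delta^\circ,\zeta)\big]+6NHK\alpha.\tag{5}$$
One choice that always works is to use the $N$ coordinates $\ell(a_j,Y)/L$. If each $\delta^\circ_j$ is a convex combination of functions in $\mathcal T\cup-\mathcal T$, then (b) bounds the bracket by $4NHK\alpha$, and
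$$R_M(\delta)\le R_M(\delta^\circ)+10NHK\alpha.\tag{6}$$

### 4.3. Aware Parity

For aware parity the coordinates in $I$ are known, and far fewer tests are needed.

**Theorem 2.** *Suppose $\mathfrak h<\infty$. Suppose that for every $\alpha$ the family $\{f^i:f\in\mathcal F,\ 0\le i\le\mathfrak h\}$ has an $(\alpha,\beta)$-detector whose time and $1/\beta$ are polynomial in $1/\alpha$. Then (2) can be achieved for aware parity in time polynomial in $r$, $M$ and $1/\epsilon$.*

*Proof.* Fix a response $y_0$. The polynomials $\ell(\cdot,y)-\ell(\cdot,y_0)$ are bounded by $L$ on $[-1,1]$. So, for a constant $C$ depending only on $L$ and $\mathfrak h$, interpolation gives
$$\ell(a,Y)=\ell(a,y_0)+C\sum_{i=0}^{\mathfrak h}\zeta_i\,a^i,\qquad|\zeta_i|\le1.$$
Use these $\zeta_i$ and the constant 1 as the loss coordinates. Take $N$ equally spaced points from $-1$ to $1$. Given $f\in\mathcal F$, let $\delta^\circ$ output the point $A^\circ$ nearest to $f(X)$. Then $R_M(\delta^\circ)\le R_M(f)+L/(N-1)$.

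By (c), only $\zeta_0,\dots,\zeta_{\mathfrak h}$ contribute to the bracket in (5). By (b), it equals
$$C\sum_{i=0}^{\mathfrak h}\mathbb E\big[(m_i-\zeta_i)(A^\circ)^i\big]\le C(\mathfrak h+1)\Big(2\alpha+\frac{2\mathfrak h}{N-1}\Big).$$
The result follows by taking $N$ to be a large multiple of $1/\epsilon$, and $\alpha$ a small multiple of $\epsilon/(NHK)$. ∎

## 5. Equivalences for General Classes

Let $\mathcal X^+$ be the disjoint union of $\mathcal X$ and four copies of $[-1,1]$, which we call segments. Let $\mathcal F^+$ consist of the functions $\mathcal X^+\to[-1,1]$ that agree with a member of $\mathcal F$ on $\mathcal X$ and are nondecreasing on each segment.

The enlargement does not change whether regression or margin classification is polynomial. The five parts can be learned separately, ignoring any part of small probability, and on a segment it suffices to fit an isotonic regression or a single threshold.

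**Theorem 3.** *Let $\ell$ be the squared loss, and let $\mathcal F$ be closed under multiplication by numbers in $[0,1]$.*

(a) *Aware parity has a polynomial learner for $\mathcal F$, or equivalently for $\mathcal F^+$, if and only if regression has one for $\mathcal F$.*

(b) *Each of blind parity, blind equalized odds and aware equalized odds has a polynomial learner for $\mathcal F^+$ if and only if margin classification has one for $\mathcal F$.*

*Proof.* **Part (a).** A fair learner solves regression when $Z$ is constant. Conversely, suppose $\mathbb E(ef)>\alpha$. Then $\mathbb E(e-\alpha f)^2\le\mathbb Ee^2-\alpha^2$. Regression with accuracy $\alpha^2/2$, followed by clipping, returns an $h$ with $\mathbb E(e-h)^2\le\mathbb Ee^2-\alpha^2/2$. Hence $\mathbb E(eh)\ge\alpha^2/4$. Running this on both $e$ and $-e$ gives a detector, and Theorem 2 applies with $\mathfrak h=1$.

**Part (b), sufficiency.** We construct a blind rule for either criterion. Take $N$ equally spaced points from $-1$ to $1$. Divide each gap into $\lceil16/\alpha\rceil$ closed intervals of equal length $2\gamma$. Let $\mathcal T$ consist of the constant 1 and the functions $\operatorname{sign}(f-\theta)$ such that $f\in\mathcal F^+$, $\theta$ is the midpoint of one of these intervals, and $\mathbb P(|f-\theta|\le\gamma)\le\alpha/8$.

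For every $f$, each gap contains such a midpoint. Let $\delta^\circ$ round $f$ to the grid, using one such midpoint per gap as the cut point. Then each $\delta^\circ_j$ is an average of two members of $\mathcal T\cup-\mathcal T$, and $R_M(\delta^\circ)\le R_M(f)+2L/(N-1)$.

To build a detector, draw $\xi=\pm1$ with conditional mean $e$. If $\operatorname{sign}(f-\theta)\in\mathcal T$ has correlation above $\alpha$ with $e$, then
$$\mathbb P\big(\xi(f-\theta)\le\gamma\big)\le\frac{1-\alpha}2+\frac\alpha8.$$
Margin classification with accuracy $\alpha/8$ then returns an $h$ with $\mathbb E(eh)\ge\alpha/2$. We run it for every midpoint and for both $\pm e$. Now (6) gives (2) in polynomial time.

**Part (b), necessity for blind rules.** Let $(V,\xi)$ be a classification example, with parameters $\theta$, $\gamma$ and $\alpha\le1$. Define
$$\phi(a)=\begin{cases}\sin\frac{\pi(a-\theta)}{2\gamma},&|a-\theta|\le\gamma,\\ \operatorname{sign}(a-\theta),&\text{otherwise.}\end{cases}$$
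With $\kappa=\gamma^2/3$, the function $\kappa\phi'$ is 1-Lipschitz and vanishes at $\pm1$. Put
$$\nu=\kappa\alpha/38,\qquad\tau=\nu^2,\qquad\epsilon=\nu^4.$$

Let $U$ be uniform on $[-1,1]$. Independently, let $\sigma$ be a random sign with probability $1-\nu$, and minus the label of a fresh example otherwise. We regard $(\sigma,U)$ as a point of the first two segments. Generate $(X,Y,Z)$ from three populations, with probabilities proportional to their weights.

1. Weight $1$: $X=(\sigma,U)$, the response $Y=\pm1$ has conditional mean $U-\kappa\sigma\phi'(U)/2$, and $Z$ is an independent random sign.
2. Weight $\tau$: $X=(\sigma,U)$, $Y=1$ and $Z=\sigma$.
3. Weight $\tau\nu$: $X=V$, $Y=1$ and $Z=\xi$.

The mean in the first population lies in $[-1,1]$, because $|\kappa\phi'(u)|\le1-|u|$. The total weight is $w\le3$.

Every $f\in\mathcal F$ has an exactly fair extension $F\in\mathcal F^+$. To construct it, use quantile functions on the two segments so that, in the first two populations,
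$$\operatorname{Law}(F,\sigma)=(1-\nu)\,\mathrm{Unif}[-1,1]\otimes\mathrm{Unif}\{\pm1\}+\nu\operatorname{Law}(f(V),-\xi).$$
Given $\sigma$, the second component has weight at most $2\nu$. So the conditional distribution function is within $2\nu$ of the uniform one, and $|F-U|\le4\nu$. For any bounded $\varphi$, the second and third populations cancel:
$$w\,\mathbb E[Z\varphi(F,Y)]=\tau\nu\,\mathbb E[-\xi\varphi(f(V),1)]+\tau\nu\,\mathbb E[\xi\varphi(f(V),1)]=0.$$
Thus $Z$ is a random sign independent of $(F,Y)$, and $F$ satisfies both criteria.

Let $\Psi=(A-Y)^2-(\kappa/\tau)Z\phi(A)$. With the expectation taken in the first population, let
$$G(a)=\mathbb E\big[(a-Y)^2\mid\sigma,U\big]-\kappa\sigma\phi(a).$$
We have $G'(a)=2(a-U)-\kappa\sigma(\phi'(a)-\phi'(U))$, and so
$$0\le G(a)-G(U)\le\tfrac32(a-U)^2.$$
A blind rule acts identically on the first two populations. Writing $A_1$ for its decision on $(\sigma,U)$ and $A_3$ for its decision on $V$, we get
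$$w\,\mathbb E\Psi=\mathbb E\,G(A_1)-\kappa\nu\,\mathbb E[\xi\phi(A_3)]+\eta,$$
where $\eta\in[0,8\tau]$ is the weighted loss in the last two populations. For the rule $F$, this gives
$$wR(F)\le\mathbb E\,G(U)+24\nu^2+8\tau-\kappa\nu\,\mathbb E[\xi\phi(f(V))].$$

By (1), the output of an $\epsilon$-learner for either criterion satisfies
$$R(\delta)\le R(F)+\epsilon,\qquad|\mathbb E[Z\phi(A)]|\le\epsilon.\tag{7}$$
Hence $\mathbb E\,G(U)-\kappa\nu\,\mathbb E[\xi\phi(A_3)]\le wR(F)+6\epsilon/\tau$. Combining the two bounds,
$$\mathbb E[\xi\phi(A_3)]\ge\mathbb E[\xi\phi(f(V))]-\frac{38\nu}\kappa\ge1-2\,\mathbb P\big(\xi(f(V)-\theta)\le\gamma\big)-\alpha.$$
The distribution given to the learner does not depend on $f$. So predicting a sign with conditional mean $\phi(A_3)$ solves margin classification.

**Part (b), necessity for aware equalized odds.** We use the aware learner to obtain a blind rule satisfying (7). Let $\epsilon'=\epsilon/20$, and draw $(X,Y,Z)$ as above. The new response is $Y'=(1-\epsilon')Y+\epsilon'Z$. It determines $(Y,Z)$, and it changes the loss by at most $8\epsilon'$. The new attribute $Z'$ is an independent random sign. If $Z'=1$, the feature is $X$. If $Z'=-1$, it is a uniform point of the third or fourth segment, according to the value of $Y$.

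Extend $F$ to these segments by the quantile functions of $F$ given $Y$. Then $(F,Y,Z)$ has the same law in both groups. So $F$ satisfies equalized odds, with risk at most $R(F)+8\epsilon'$.

Let $\delta'$ be the output of an aware $\epsilon'$-learner, and let $\delta$ be the blind rule obtained by fixing $Z'=1$. The laws of $(A,Y,Z)$ in the two groups are within $\epsilon'$ in total variation. Hence
$$R(\delta)\le R(F)+(8+1+8+2)\epsilon'.$$
In the group $Z'=-1$ the decision is independent of $Z$, so $|\mathbb E[Z\phi(A)]|\le2\epsilon'$ for $\delta$. This proves (7). ∎

## 6. Optimization Hierarchy for Linear Rules

Like the hierarchy of [2], ours uses only powers of the decision up to $k$ at level $k$. We first show that these powers have a detector whose cost is not exponential in the dimension.

**Proposition 2.** *Let $\mathcal T$ consist of the functions $P(Bx)$, where $\|B\|_2^2\le\lambda$ and $P$ is a polynomial of degree at most $k$ whose coefficients have absolute sum at most $C\ge1$. Put $\Lambda=C\sqrt{k+1}\,\lambda^{k/2}$. Then $\mathcal T$ has an $(\alpha,\alpha^2/(2\Lambda^2))$-detector with time polynomial in $p$ and $\Lambda/\alpha$.*

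*Proof.* Let $\Phi(x)=(k+1)^{-1/2}(1,x,\dots,x^{\otimes k})$. Then $\|\Phi(X)\|_2\le1$, and $P(Bx)=\langle\Theta,\Phi(x)\rangle$ for some $\Theta$ with $\|\Theta\|_2\le\Lambda$. If $|\mathbb E[eP(BX)]|>\alpha$, then $v=\mathbb E[e\Phi(X)]$ has norm above $\alpha/\Lambda$.

The empirical mean $\hat v$ of $n\ge12\Lambda^2/\alpha^2$ samples satisfies $\mathbb E\|\hat v-v\|_2^2\le1/n$. So $\|\hat v-v\|_2\le\alpha/(2\Lambda)$ with probability at least $2/3$. In that case $h=\langle\hat v,\Phi\rangle$ satisfies $|h|\le1$ and $\mathbb E(eh)=\langle\hat v,v\rangle\ge\alpha^2/(2\Lambda^2)$. We evaluate $h$ using $\langle\Phi(x),\Phi(x')\rangle=(k+1)^{-1}\sum_{i=0}^k\langle x,x'\rangle^i$. ∎

Next we round the decision at random, with probabilities that are polynomials. Since this is post-processing, it costs nothing in fairness.

**Proposition 3.** *Let $k\ge2$ and $N=k+1$. There are distinct points $a_1,\dots,a_N\in[-1,1]$ and polynomials $P_1,\dots,P_N$, each of degree at most $k$ and with absolute coefficient sum at most $3^{k+1}$, such that for every $t\in[-1,1]$ the $P_j(t)$ form a probability vector. If $A=a_j$ with probability $P_j(t)$ and the loss is $s$-smooth, then*
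$$\mathbb E\,\ell(A,y)\le\ell(t,y)+2L\Big(\frac\pi{k+2}\Big)^s.$$

*Proof.* Put $x=\pi/(k+2)$, and let $(v_0,\dots,v_k)$ be the unit vector with $v_l$ proportional to $\sin((l+1)x)$. The Fejér–Korovkin kernel is
$$\mathcal K(\theta)=\Big|\sum_{l=0}^kv_le^{\mathrm il\theta}\Big|^2=1+2\sum_{l=1}^k\rho_l\cos l\theta.$$
Here $|\rho_l|\le1$. With $v_{-1}=v_{k+1}=0$ we have $v_{l-1}+v_{l+1}=2v_l\cos x$, and so $\rho_1=\cos x$.

Let $\theta_j=(2j-1)\pi/(2N)$ and $a_j=\cos\theta_j$. With $\mathsf T_l$ denoting the Chebyshev polynomials, define
$$P_j(t)=\frac1N\Big(1+2\sum_{l=1}^k\rho_l\cos(l\theta_j)\,\mathsf T_l(t)\Big).$$
The recurrence for $\mathsf T_l$ bounds its absolute coefficient sum by $3^l$, which gives the claimed coefficient bound. For $t=\cos\theta$,
$$P_j(t)=\frac{\mathcal K(\theta_j-\theta)+\mathcal K(-\theta_j-\theta)}{2N}\ge0.$$

The $2N$ angles $\pm\theta_j$ are equally spaced, so averaging over them integrates trigonometric polynomials of degree at most $k+1$ exactly. Thus $\mathcal K(\cdot-\theta)/(2N)$ is the law of a random angle $\Theta$ on these points, with $\mathbb Ee^{\mathrm i(\Theta-\theta)}=\cos x$ and $A=\cos\Theta$. It follows that $\mathbb EA=t\cos x$ and
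$$\mathbb E(A-t)^2\le\mathbb E|e^{\mathrm i\Theta}-e^{\mathrm i\theta}|^2=2(1-\cos x)\le x^2.$$
By smoothness and Jensen's inequality, the excess loss is at most $Lx^2/2+Lx^s\le2Lx^s$. ∎

**Theorem 4.** *Consider linear rules.*

(a) *If $\mathfrak h<\infty$, then (2) can be achieved for aware parity in time polynomial in $p$, $\lambda$, $r$, $M$ and $1/\epsilon$.*

(b) *If the loss is $s$-smooth, then (2) can be achieved for either criterion, by a blind rule, in time*
$$(2\lambda)^{O((L/\epsilon)^{1/s})}\operatorname{poly}(p,r,M).$$

*Proof.* Part (a) follows from Theorem 2 and Proposition 2 with $k=\mathfrak h$.

For (b), take $k=\lceil\pi(4L/\epsilon)^{1/s}\rceil$ and the points of Proposition 3. Given a linear rule $B$, let $\delta^\circ_j=P_j(BX)$. Then $R_M(\delta^\circ)\le R_M(B)+\epsilon/2$. Each $\delta_j^\circ$ belongs to the family of Proposition 2 with $C=3^{k+1}$. So (6) gives the result with $\alpha=\epsilon/(20NHK)$. ∎

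**Remark 2.** The time is polynomial in $M$, and hence in the inverse of the fairness tolerance. Only the risk tolerance determines the level.

## 7. Optimality of the Hierarchy

### 7.1. Reduction from Noisy Parity

We assume $k\ge5$ and $k\equiv1\pmod4$. This loses no generality, since we can append a few random bits to $V$ and multiply $\xi$ by them. For $b\in(0,1]$, put
$$T=\frac bk\sum_{i\in S}V_i,\qquad\omega=\frac{\pi k}{2b}.$$
The law of $T$ does not depend on $S$, and
$$\sin\omega T=\chi_S(V),\qquad\cos\omega T=0.\tag{8}$$

We use the features $x(u,v)=2^{-1/2}(u,v/\sqrt q)\in\mathbb R^{q+1}$, and the linear rule $F$ with coefficients $B=\sqrt2\,(1,\,b\sqrt q\,\mathbf 1_S/k)$. It outputs $u$ at $x(u,0)$ and $u+T$ at $x(u,V)$. Its squared norm is at most $4q/k$, so we require $\lambda\ge4q/k$.

An *embedding with gap $\Gamma$* is an efficient randomized map from $(V,\xi)$ to $(X,Y,Z)$, together with efficiently computable numbers $R_0$ and $\bar z\in[-1,1]$ and a function $\phi$ with $|\phi|\le6L$. None of these may depend on $S$. Writing $\Psi=\ell(A,Y)+(Z-\bar z)\phi(A,W)$, we require:

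- Under the planted hypothesis, $\mathbb E(Z\mid W)=\bar z$, and $F$ is fair with $|F|\le1$ and $R(F)\le R_0$.
- Under the null hypothesis, every permitted rule has $\mathbb E\Psi\ge R_0+\Gamma$.

**Proposition 4.** *Suppose there is an embedding with gap $\Gamma$, and let $\epsilon\le\Gamma/(14L)$. An $\epsilon$-learner with time $t$ solves noisy parity in time $t\cdot\operatorname{poly}(q,L/\Gamma)$. A statistical query $\epsilon$-learner that makes $n$ queries of tolerance $\vartheta$ must satisfy*
$$n+1\ge\binom qk\min\Big\{\vartheta,\frac\Gamma{52L}\Big\}^2.$$

*Proof.* Under the planted hypothesis, (1) shows that a successful output has $\mathbb E\Psi\le R_0+\epsilon+6L\epsilon\le R_0+\Gamma/2$. Since $|\Psi|\le13L$, we can decide between the hypotheses by estimating $\mathbb E\Psi$ to within $\Gamma/5$.

For the second claim we use the Fourier argument of [3]. Let $\vartheta'$ be the minimum in the statement. Each query corresponds to a function $\varphi(V,\xi)\in[-1,1]$, and so does the final expectation $\mathbb E\Psi/(13L)$. The planted and null expectations of $\varphi$ differ by $\frac12\mathbb E_{\rm null}[\varphi\,\xi\chi_S(V)]$. By Parseval's identity, this exceeds $\vartheta'$ in absolute value for at most $1/(4\vartheta'^2)$ sets $S$.

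Answer each query by its null expectation. For all but $(n+1)/(4\vartheta'^2)$ sets $S$, these answers are valid and the output has planted $\mathbb E\Psi\ge R_0+3\Gamma/4$, so the learner fails. Averaging over $S$ and the learner's randomness gives the bound. ∎

### 7.2. Blind Rules

**Proposition 5.** *If the loss is $s$-curved, then blind parity and blind equalized odds have embeddings with gap $\Omega(k^{-s})$.*

*Proof.* Let $b=1$ and $\tau=c/(6L\omega^s)$. Fix a response $y_0$, and let $U$ be an independent variable with the law of $T$. Use three populations.

1. Probability $1-2\tau$: $X=x(U,0)$, $Y\sim Q_U$, and $Z$ is an independent random sign.
2. Probability $\tau$: $X=x(U,0)$, $Y=y_0$, and $\mathbb E(Z\mid U)=-\frac12\sin\omega U$.
3. Probability $\tau$: $X=x(0,V)$, $Y=y_0$, and $Z=\xi$.

Under the planted hypothesis, (8) gives $\mathbb E(Z\mid F)=\frac12\sin\omega F$ in the third population. This cancels the second population exactly. So $Z$ is a random sign independent of $(F,Y)$, and
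$$R(F)\le R_0:=(1-2\tau)\,\mathbb E\,\ell(U,Q_U)+2L\tau.$$

Take $\bar z=0$ and $\phi(a)=-6L\sin\omega a$. Under the null hypothesis, the third population contributes nothing to $\mathbb E[Z\phi(A)]$. A blind rule acts identically on the first two populations; call its decision there $A_1$. By (8), $\sin\omega U\sin\omega A_1=\cos\omega(A_1-U)$. Since $1-2\tau\ge1/2$, curvature gives
$$\mathbb E\Psi\ge(1-2\tau)\,\mathbb E\,\ell(U,Q_U)+\mathbb E\Big[\frac c2|A_1-U|^s+3L\tau\cos\omega(A_1-U)\Big].$$
We have $1-\cos x\le|x|^s$ and $3L\tau\omega^s=c/2$. So the expression in brackets is at least $3L\tau$, and the gap is $L\tau=c/(6\omega^s)$. ∎

### 7.3. Equalized Odds

Awareness does not help for equalized odds, even when the response is binary.

**Proposition 6.** *For the squared and logistic losses with $Y=\pm1$, aware equalized odds has an embedding with gap $\Omega(k^{-2})$.*

*Proof.* After halving the squared loss, both losses have the form $\psi(a)-ay$, with $\psi$ even and $0<c\le\psi''\le1$. Let $b=1/10$ and $\tau=c/(750k)$, and let $U$ have the law of $T$. Draw a random sign $Z$, and then proceed as follows.

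1. With probability $1-\tau$: $X=x(U,0)$ and $\mathbb E(Y\mid U)=\psi'(U)$.
2. Otherwise, if $Z=-1$: $X=x(U,0)$ and $\mathbb E(Y\mid U)=\frac12\sin\omega U$.
3. Otherwise, if $Z=1$: $X=x(0,V)$ and $Y=\xi$.

Under the planted hypothesis, $(F,Y)$ is independent of $Z$ by (8). Take $\bar z=0$ and $R_0=R(F)$, and let
$$\phi(a,y)=\frac12\int_0^a\cos(\omega t)\,(\psi'(t)-y)\,dt.$$
Then $R_0$ is the planted value of $\mathbb E\Psi$ for the rule $F$. We have
$$\Psi=\psi(0)+\int_0^Aw_Z(t)\,(\psi'(t)-Y)\,dt,\qquad w_z(t)=1+\frac z2\cos\omega t\in\Big[\frac12,\frac32\Big].$$

We compare $F$ under the planted hypothesis with an arbitrary aware rule under the null hypothesis, on three parts of the population.

When $Z=1$ and case 1 occurs, the decision $U$ minimizes the conditional mean of $\Psi$. No rule improves on $F$ there.

When $Z=-1$, the conditional mean of $Y$ given $U$ is within $2\tau$ of $\psi'(U)$. Moving the decision away from $U$ therefore gains at most
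$$\frac32\int_0^\infty(2\tau-cx)_+\,dx=\frac{3\tau^2}c.$$

In case 3, under the null hypothesis, $Y$ is a random sign independent of the input. So every rule has conditional mean of $\Psi$ at least $\psi(0)$. Under the planted hypothesis, $\mathbb E(\xi T)=0$ and $\mathbb E(\xi\sin\omega T)=1/2$. So $F$ has conditional mean at most
$$\psi(0)+\frac34\mathbb ET^2-\mathbb E\Big[\xi\Big(T+\frac{\sin\omega T}{2\omega}\Big)\Big]=\psi(0)+\frac{3b^2}{4k}-\frac b{2\pi k}\le\psi(0)-\frac1{125k}.$$

The gap is thus at least
$$\frac\tau2\cdot\frac1{125k}-\frac12\cdot\frac{3\tau^2}c=\frac\tau{500k}.\qquad∎$$

### 7.4. Aware Parity

Finally, we show that the condition $\mathfrak h<\infty$ in Theorem 4 cannot be removed.

**Proposition 7.** *If the loss is $s$-curved and $\mathfrak h\ge k$, then aware parity has an embedding with a positive gap that does not depend on $q$. For the quantile loss, the gap is $\Omega(k^{-3/2})$.*

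*Proof.* Choose responses $y_\pm$ such that $d=\ell(\cdot,y_-)-\ell(\cdot,y_+)$ is not a polynomial of degree below $k$. Some $k$th finite difference of $d$ within $[-1,1]$ is nonzero. Otherwise every mollification of $d$ would have zero $k$th derivative, and $d$ would be such a polynomial. So there are $u_0$ and $b>0$, with $|u_0|+b\le1$, such that
$$\Delta:=\mathbb E\big[\chi_S(V)\,d(u_0+T)\big]=2^{-k}\sum_{j=0}^k(-1)^j\binom kj\,d\Big(u_0+b-\frac{2bj}k\Big)\ne0.$$
By exchanging $y_\pm$ we may assume $\Delta>0$. Let $U$ have the law of $u_0+T$, and let $\tau\le1/2$. Use two populations.

1. Probability $1-\tau$: $Z=-1$, $X=x(U,0)$ and $Y\sim Q_U$.
2. Probability $\tau$: $Z=1$, $X=x(u_0,V)$ and $Y=y_\xi$.

The rule $F$ has the law of $U$ in both groups, so it is fair. With $\bar\ell=(\ell(\cdot,y_+)+\ell(\cdot,y_-))/2$, we have $\ell(a,y_\xi)=\bar\ell(a)-\xi d(a)/2$. Hence the planted risk of $F$ is
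$$R_0=(1-\tau)\,\mathbb E\,\ell(U,Q_U)+\tau\,\mathbb E\,\bar\ell(U)-\tau\Delta/4.$$

Take $\bar z=2\tau-1$ and $\phi=-\bar\ell/(2-2\tau)$. In the second population $\Psi=\ell(A,Y)-\bar\ell(A)$, which has mean zero under the null hypothesis. Therefore
$$\mathbb E\Psi=\mathbb E\big[(1-\tau)\ell(A,Q_U)+\tau\bar\ell(A)\mid Z=-1\big]\ge R_0+\frac{\tau\Delta}4+\min_{0\le x\le2}\Big(\frac c2x^s-\tau Lx\Big).$$
Since $x^s\ge x^2/2$ on $[0,2]$, the minimum is at least $-\tau^2L^2/c$. The choice $\tau=c\Delta/(8L^2)$ gives the gap $\tau\Delta/8$.

For the quantile loss $s=1$, so the minimum is zero already at $\tau=c/(2L)$. Take $u_0=0$, $b=1$, and the two responses $1$ and $1/k$. Up to sign and a constant, $d(a)=(a-1/k)_+$. Summing by parts twice gives
$$\Delta=\frac{2^{1-k}}k\binom{k-2}{(k-3)/2}=\Theta(k^{-3/2}).\qquad∎$$

### 7.5. Complexity Classification

For each of the four problems with linear rules, let $\mathfrak e(\epsilon)$ be the infimum of the exponents $e$ for which some $\epsilon$-learner has time $O((p+\lambda+r)^e)$. The implied constant may depend on $\epsilon$ and the loss.

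**Theorem 5.** *Consider linear rules and a loss that is $s$-smooth and $s$-curved. Under Assumption 2, the following hold as $\epsilon\to0$.*

(a) *Aware parity has a polynomial learner if and only if $\mathfrak h<\infty$. If $\mathfrak h=\infty$, then $\mathfrak e(\epsilon)\to\infty$.*

(b) *For blind parity and blind equalized odds, $\mathfrak e(\epsilon)=\Theta(\epsilon^{-1/s})$.*

(c) *For aware equalized odds, with a binary response and the squared or logistic loss (so that $s=2$), $\mathfrak e(\epsilon)=\Theta(\epsilon^{-1/2})$.*

*Without Assumption 2, for every $\lambda\ge16$ and all small $\epsilon$, a statistical query learner for the problems in (b) and (c) needs $(n+1)/\vartheta^2\ge\lambda^{\Omega(\epsilon^{-1/s})}$, already in dimension $O(\lambda\epsilon^{-1/s})$. Under the LPN assumption alone, these problems have no polynomial learner even for $\lambda=16$.*

*Proof.* The upper bounds are Theorem 4 with $M=(L+1)/\epsilon$.

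Take $p=q+1$ and $\lambda=4q/k$, and note that our embeddings have $r=O(k)$. By Proposition 4 and Assumption 2, an embedding with gap $\Gamma\ge14L\epsilon$ gives $\mathfrak e(\epsilon)\ge c_0k-O(1)$. When $\mathfrak h=\infty$, Proposition 7 supplies such an embedding for each $k$ once $\epsilon$ is small. Propositions 5 and 6 supply one with $k=\Theta(\epsilon^{-1/s})$. This proves (a), (b) and (c).

For statistical queries, keep this $k$ and take $q=k\lfloor\lambda/4\rfloor$. Then $\binom qk\ge\lfloor\lambda/4\rfloor^k\ge\lambda^{k/3}$, and Proposition 4 applies.

For the last claim, a uniformly random $S$ has at least $q/4$ elements with high probability. For those sizes, $\lambda=16$ suffices and $1/\Gamma$ is polynomial in $q$. Running the test of Proposition 4 for each such size, with repetition to reduce its error, would contradict the LPN assumption. ∎

**Remark 3.** The lower bounds in (b) and (c) use fairness only through one test function, whose Lipschitz constant is $O(k)$. They therefore persist when unfairness is measured by the Kolmogorov–Smirnov or Wasserstein distance, with a fairness tolerance polynomial in $\epsilon$.

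## 8. Conclusion

We determined the computational cost of imposing independence on a real-valued decision. For least squares, parity with an aware rule is as easy as regression, and the other three standard problems are as hard as classification with a margin. For linear rules, a level of order $\epsilon^{-1/2}$ suffices for those three problems, and under the sparse parity assumption no algorithm improves the order of this exponent. A prohibition on using the protected attribute can thus turn a polynomial problem into an exponential one.

The results have limits. Our rules are randomized, our decisions are scalar, and the polynomial running times have not been optimized. The lower bounds concern worst-case distributions, and they do not cover the hinge loss, which is not curved. For aware parity with the quantile loss, Theorem 4 and Proposition 7 place the exponent between $\Omega(\epsilon^{-2/3})$ and $O(\epsilon^{-1})$ under Assumption 2, and we leave its exact order open.

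## References

[1] Agarwal, A., Dudík, M. and Wu, Z. S. (2019). Fair regression: quantitative definitions and reduction-based algorithms. *ICML*. arXiv:1905.12843.

[2] Aswani, A. and Olfat, M. (2019). Optimization hierarchy for fair statistical decision problems. arXiv:1910.08520.

[3] Blum, A., Furst, M., Jackson, J., Kearns, M., Mansour, Y. and Rudich, S. (1994). Weakly learning DNF and characterizing statistical query learning using Fourier analysis. *STOC*.

[4] Blum, A., Kalai, A. and Wasserman, H. (2003). Noise-tolerant learning, the parity problem, and the statistical query model. *J. ACM* 50.

[5] Chzhen, E., Denis, C., Hebiri, M., Oneto, L. and Pontil, M. (2020). Fair regression with Wasserstein barycenters. *NeurIPS*. arXiv:2006.07286.

[6] Chzhen, E., Hebiri, M. and Taturyan, G. (2024). Regression under demographic parity constraints via unlabeled post-processing. arXiv:2407.15453.

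[7] Divol, V. and Gaucher, S. (2024). Demographic parity in regression and classification within the unawareness framework. arXiv:2409.02471.

[8] Garey, M. R. and Johnson, D. S. (1979). *Computers and Intractability*. Freeman.

[9] Generali Lince, M., Divol, V., Flamary, R., Gaucher, S. and Loiseau, P. (2026). Geometry of relaxed fair regression: a unified framework for aware and unaware settings. arXiv:2605.28233.

[10] Globus-Harris, I., Gupta, V., Jung, C., Kearns, M., Morgenstern, J. and Roth, A. (2023). Multicalibrated regression for downstream fairness. *AIES*.

[11] Gopalan, P., Hu, L., Kim, M. P., Reingold, O. and Wieder, U. (2023). Loss minimization through the lens of outcome indistinguishability. *ITCS*.

[12] Hardt, M., Price, E. and Srebro, N. (2016). Equality of opportunity in supervised learning. *NeurIPS*.

[13] Hébert-Johnson, Ú., Kim, M. P., Reingold, O. and Rothblum, G. N. (2018). Multicalibration: calibration for the (computationally-identifiable) masses. *ICML*.

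[14] Hu, L., Livni-Navon, I., Reingold, O. and Yang, C. (2023). Omnipredictors for constrained optimization. *ICML*. arXiv:2209.07463.

[15] Kalai, A. T., Klivans, A. R., Mansour, Y. and Servedio, R. A. (2008). Agnostically learning halfspaces. *SIAM J. Comput.* 37.

[16] Kearns, M. (1998). Efficient noise-tolerant learning from statistical queries. *J. ACM* 45.

[17] Kertz, R. P. and Rösler, U. (2000). Complete lattices of probability measures with applications to martingale theory. *IMS Lecture Notes Monogr. Ser.* 35.

[18] Korovkin, P. P. (1960). *Linear Operators and Approximation Theory*. Hindustan Publishing.

[19] Le Gouic, T., Loubes, J.-M. and Rigollet, P. (2020). Projection to fairness in statistical learning. arXiv:2005.11720.

[20] Leskelä, L. and Vihola, M. (2017). Conditional convex orders and measurable martingale couplings. *Bernoulli* 23.

[21] Shalev-Shwartz, S., Shamir, O. and Sridharan, K. (2011). Learning kernel-based halfspaces with the 0-1 loss. *SIAM J. Comput.* 40.

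[22] Strassen, V. (1965). The existence of probability measures with given marginals. *Ann. Math. Statist.* 36.

[23] Valiant, G. (2015). Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. *J. ACM* 62.

[24] Woodworth, B., Gunasekar, S., Ohannessian, M. I. and Srebro, N. (2017). Learning non-discriminatory predictors. *COLT*. arXiv:1702.06081.

[25] Zafar, M. B., Valera, I., Gomez Rodriguez, M. and Gummadi, K. P. (2017). Fairness constraints: mechanisms for fair classification. *AISTATS*.

[26] Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. *ICML*.
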